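\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,pra]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The price of frequency robustness in fast particle shuttling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what it costs to shuttle a particle in a harmonic trap whose
frequency is only known to lie in a window. For a trap that never moves
backwards we find the exact least worst-case excitation, for any window and
any integer number of half periods. For arbitrary trap trajectories we find
the least transient energy in the joint limit of long times and small
tolerances. Below a critical robustness it exceeds the unconstrained minimum
by an explicit finite factor, because the particle can use only a fraction of
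the process time. Above it, the energy grows exponentially with an explicit
exponent. All lower bounds are matched by explicit protocols.
\end{abstract}

\maketitle

\section{Introduction}
Processors and sensors made of atoms or ions have to move their particles
often, quickly, and without heating them. Shortcuts to adiabaticity
\cite{Guery2019,Torrontegui2011} do this for a nominal trap frequency, but the
actual frequency changes from run to run. In a harmonic trap the remedy is the
``Fourier method''. The final excitation is set by the spectrum of the trap
velocity, so one makes this spectrum small in a window. Gu\'ery-Odelin and
Muga \cite{Guery2014} showed how to place any number of zeros there, and saw
that the trap then swings back and forth and the transient energy grows. The
Perspective by Qi et al.\ \cite{Qi2021} singles out this price as an effect
that has been seen but still lacks a full characterization.

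Later work has optimized particular cases. Zhang, Chen and Gu\'ery-Odelin
\cite{Zhang2022} minimize a quadratic cost under derivative constraints with
Lagrange multipliers, and compare the lowest orders. Espin\'os et al.\
\cite{Espinos2022} treat oscillatory perturbations. Wang et al.\
\cite{Wang2026} and Bera \cite{Bera2026} optimize tweezer paths numerically.
Bera considers forward-only paths, shows that one spectral zero takes at least
half a period, and finds robust paths that split into two or three parts.
Staircase paths are known in mechanical engineering as input shapers
\cite{Singer1990}. Equiripple shapers were designed by Singhose et al.\
\cite{Singhose1997}, and Singh and Muenchhof \cite{Singh2007} give closed-form
minimax shapers with two and three delays. To our knowledge the optimum over
all trajectories has not been found as a function of the robustness demanded.

Here we find it in two settings. Theorem 1 gives the exact optimum for
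forward-only traps. Theorem 2 gives the asymptotically least transient energy
when the trap may move freely. The tools are classical: extremal majorants
\cite{Vaaler1985}, and the potential theory of comb maps \cite{Eremenko2011}
and equiripple filters \cite{Shen1999}. Throughout, the trap is rigid,
harmonic and one dimensional.

\section{The ``Fourier method'' and its cost}
A particle of mass $m$ is carried a distance $d$ in a time $t_f=2\tau$. A
\emph{protocol} is a real function $x_0(t)$ of bounded variation, the trap
center, equal to $0$ for $t<-\tau$ and to $d$ for $t>\tau$. Jumps are allowed.
If the particle starts in a stationary state of a trap of frequency $\omega$,
its center obeys $\ddot x_c+\omega^2x_c=\omega^2x_0$ and starts at rest. The
final excitation is \cite{Guery2014}
\beq
\Delta E=\frac{m\omega^2d^2}{2}|f(\omega)|^2,\quad
f(z)=\frac1d\int e^{-izt}dx_0(t).
\eeq
Thus $|f|^2$ is the excitation relative to a sudden displacement, and
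$f(0)=1$.

Let $I=[\omega_-,\omega_+]$ with $\omega_\pm=\omega_0(1\pm\delta)$. We consider
two requirements, each with a \emph{robustness rate} $r$.
\begin{itemize}
\item[(W)] A window: $0<\delta<1$ and $|f|\le\epsilon$ on $I$. We set
$r=\tau^{-1}\ln(1/\epsilon)$.
\item[(Z)] A multiple zero: $f$ vanishes at least to order $N$ at $\omega_0$.
We set $\delta=\epsilon=0$ and $r=N/\tau$.
\end{itemize}
The cost is the time-averaged transient potential energy at the nominal
frequency $\omega_0$,
\beq
\overline{E}_P=\frac{m\omega_0^2}{2t_f}\int_{-\tau}^{\tau}(x_c-x_0)^2dt
\equiv C\,\frac{6md^2}{\omega_0^2t_f^4}.
\label{cost}
\eeq
If only $f(\omega_0)=0$ is required, the least value of $C$ is $1$
\cite{Torrontegui2011,Chen2011}. So $C$ measures the price of robustness. We
write $C_{\min}$ for its infimum under (W) or (Z).

\section{Traps that only move forward}
Let $T_n$ be the Chebyshev polynomial and $\sigma=\sin(\pi\delta/2)$.

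\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<\delta<1$ and
$t_f=n\pi/\omega_0$, with $n\ge1$ an integer. Every nondecreasing protocol
satisfies}
\beq
\max_I|f|\ge\epsilon_n\equiv\frac1{T_n(1/\sigma)}
=\frac1{\cosh[n\ln\cot(\pi\delta/4)]}.
\label{eps}
\eeq
\emph{Equality holds for exactly one protocol, the staircase with
$n+1$ jump times half a period apart and}
\beq
f_*(\omega)=\epsilon_nT_n\!\left(\sigma^{-1}\cos\frac{\pi\omega}{2\omega_0}\right).
\label{stair}
\eeq

The weights of this staircase are Dolph's \cite{Dolph1946}, who proved them
optimal for equally spaced antenna arrays. The theorem says that no gain is
possible from unequal spacing, more steps, or continuous motion.

\medskip\noindent\emph{Proof.} Choose units with $\omega_0=\pi/2$. Then
$\tau=n$ and $I=\{\omega\in(0,\pi):|\cos\omega|\le\sigma\}$, so
$\max_I|f_*|=\epsilon_n$. By Taylor's formula,
\[
T_n(v/\sigma)=\sum_k(\sigma^{-1}-1)^k\,v^kT_n^{(k)}(v)/k!.
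\]
Differentiation and multiplication by $v$ both preserve nonnegativity of
Chebyshev coefficients. Hence $f_*$ comes from nonnegative jumps at the
\emph{nodes} $t=-n,-n+2,\dots,n$. The first and last jumps are nonzero.

For the lower bound we build a majorant of the constant $1$ with frequencies
in $I$. Define $z_k\in I$ by $\cos z_k=\sigma\cos(k\pi/n)$, $k=0,\dots,n$, and
put
\begin{gather*}
D(z)=\prod_k(\cos z-\cos z_k),\quad \psi(z)=\frac{\pi-z}{\sin z}+\cos z,\\
P(t)=\sum_kc_k\cos(z_kt),\quad c_k=-\frac{2D(0)\psi(z_k)}{\pi D'(z_k)}.
\end{gather*}
On $(0,\pi)$ we have $\psi>0$, since $\psi\sin z=v-\sin v\cos v$ with
$v=\pi-z$. Also $D'(z_k)$ has sign $(-1)^{k+1}$. So $c_k$ has sign $(-1)^k$.

For $|t|<n$, integrate $\cos(zt)\psi(z)/D(z)$ around the strip $0<\re z<\pi$.
The integrand decays as $e^{(|t|-n)|\im z|}$. Its poles are the $z_k$ and the
boundary point $z=0$, which contributes half its residue $\pi/D(0)$. With
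$A(y)=\cosh y-y/\sinh y$, the two sides of the strip have
\[
\psi(iy)=A(y)-\frac{i\pi}{\sinh y},\qquad \psi(\pi+iy)=-A(y),
\]
and $D(\pi+iy)=(-1)^{n+1}D(iy)$. The terms odd in $y$ cancel, and we obtain
\begin{multline}
P(t)-1=\frac{D(0)}{\pi^2}\,[1-(-1)^n\cos\pi t]\\
\times\int_{-\infty}^\infty\frac{A(y)\cosh(yt)}{D(iy)}\,dy.
\end{multline}
Here $D(iy)>0$, and $A(y)>0$ for $y\ne0$. As $|t|\to n$ the integral is
$O(1/(n-|t|))$ and the bracket vanishes quadratically. Therefore $P\ge1$ on
$[-n,n]$, with equality exactly at the nodes.

For a nondecreasing protocol $dx_0/d$ is a probability measure, so
\[
1\le\frac1d\int P\,dx_0=\sum_kc_k\re f(z_k)\le\max_I|f|\sum_k|c_k|.
\]
For the staircase both inequalities are equalities, because
$f_*(z_k)=(-1)^k\epsilon_n$. Thus $\sum_k|c_k|=1/\epsilon_n$, which proves
(\ref{eps}). Equality forces $dx_0$ to sit on the nodes and
$f(z_k)=(-1)^k\epsilon_n$. This is a Vandermonde system in the distinct numbers
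$e^{2iz_k}$, so it fixes the jumps. \hfill$\square$

\medskip
The shortest forward-only time for the tolerance $\epsilon_n$ is therefore
exactly $n\pi/\omega_0$. For any other tolerance it is determined to within
half a period. As an example, a window of $\pm10\%$ allows at best
$\epsilon_4\approx7.7\times10^{-5}$ in two periods. Convolving the staircase
with a narrow positive bump removes the jumps, does not increase $|f|$, and
adds as little time as desired.

\section{Arbitrary trajectories}
For $0\le a<\omega_-$ and $b>\omega_+$ define, in the upper half plane,
\beq
g(z)=\left[\frac{(z^2-a^2)(z^2-b^2)}{(z^2-\omega_-^2)(z^2-\omega_+^2)}\right]^{1/2},
\eeq
with $g\to1$ at infinity. Put
\begin{align}
\gamma(a,b)&=\int_0^\infty[g(iy)-1]\,dy,\\
R(a,b)&=\begin{cases}
\int_a^{\omega_-}|g(\omega)|\,d\omega,&\text{(W)},\\[3pt]
\sqrt{(\omega_0^2-a^2)(b^2-\omega_0^2)}/(2\omega_0),&\text{(Z)}.
\end{cases}
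\end{align}
For each $r>0$ there is exactly one pair $(a,b)$ with
\beq
R(a,b)=r,\qquad \gamma\ge0,\qquad a\gamma=0.
\label{param}
\eeq
Indeed, $\gamma$ increases strictly with $a$ and $b$, is negative as
$b\to\omega_+$, and diverges as $b\to\infty$. So $\gamma=0$ defines a
continuous decreasing function $b=\beta(a)$. Next, $R$ decreases with $a$ and
increases with $b$. Hence $R(a,\beta(a))$ decreases from the \emph{critical
rate}
\beq
r_c=R(0,\beta(0))
\eeq
to zero, while $R(0,b)$ increases from $r_c$ to infinity for $b\ge\beta(0)$.
Thus $a>0$ and $\gamma=0$ for $r<r_c$, whereas $a=0$ and $\gamma>0$ for
$r>r_c$. From now on $a,b,\gamma$ solve (\ref{param}), and
\beq
\theta=\frac{ab}{\omega_-\omega_+}.
\eeq

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\omega_0$, $\delta$ and $r$, and
let $t_f\to\infty$ under (W) or (Z).}

\emph{(i) If $r<r_c$, then $0<\theta<1$ and}
\beq
C_{\min}\to\theta^{-3}.
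\eeq
\emph{In any family of protocols with bounded $C$, the scaled particle velocity
$\tau\dot x_c/d$ tends to zero uniformly on $\theta\tau\le|t|\le\tau$. The
limit $\theta^{-3}$ is attained by a family whose total backward travel is
$o(d)$.}

\emph{(ii) If $r\ge r_c$, then $C_{\min}\to\infty$ and}
\beq
\ln C_{\min}=\gamma t_f+O(\ln\omega_0t_f).
\eeq
\emph{For $r>r_c$ the least trap excursion obeys
$\ln(\max|x_0|/d)=\gamma t_f/2+O(\ln\omega_0t_f)$.}

\medskip
So robustness first consumes time: a fraction $1-\theta$ of the process is
unavailable for moving the particle. At $r_c$ no time is left, and further
robustness costs exponentially large excursions.

In the rest of this section and the next two we set $\omega_0=d=1$. The letter
$K$ denotes constants independent of $\tau$ and $z$. The proof uses the
Schwarz--Christoffel potential
\beq
U(z)=\im\int_0^zg(z')\,dz',\qquad U(\bar z)=U(z).
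\eeq
It is even. Let $E_+$ be the union of those intervals among $[0,a]$, $I$ and
$[b,\infty)$ that have positive length. Let $E=E_+\cup(-E_+)$ and
$\Omega=\mathbb C\setminus E$.

The boundary value of $g$ is $|g|$ on $E_+$, $-i|g|$ on $(a,\omega_-)$, and
$i|g|$ on $(\omega_+,b)$. So $U$ is harmonic in $\Omega$, except that in case
(Z) it has singularities $r\ln|z\mp1|$. On the positive axis, $U=0$ on $[0,a]$.
It then falls to $-r$ on $I$ (to $-\infty$ in case (Z)), rises until $b$, and
stays constant.

Since $g=1+O(z^{-2})$, the function $U(z)-|\im z|$ has a limit at infinity.
Along the imaginary axis this limit is $\gamma$. Hence $U=\gamma$ on
$[b,\infty)$, and the maximum principle gives
\beq
U(z)\le\gamma+|\im z|.
\label{Uup}
\eeq
Also
\beq
\tau U(u/\tau)\to\theta|\im u|\qquad(\tau\to\infty),
\label{Uloc}
\eeq
because $g(0)=\theta$. For $a>0$, Hopf's lemma applied to $\im z-U$ at the
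origin gives $\theta<1$.

Finally, let $d\mu=g\,d\omega/\pi$ on $E_+$, and write
$\mu(\omega)=\mu([0,\omega])$, so that $\mu(\omega)\le K\omega$. The Schwarz
formula, which recovers $g$ from its real part on the axis, gives after one
integration
\beq
U(z)=\int\ln\Big|1-\frac{z^2}{\omega^2}\Big|\,d\mu(\omega)
+\frac N\tau\ln|1-z^2|.
\label{rep}
\eeq
Here and below $N=0$ in case (W).

\section{Lower bounds}
Let $X(s)=x_c(\tau s)$ and $\Phi(u)=\int_{-1}^1X'(s)e^{-ius}ds$. Then
\beq
C=\frac23\int_{-1}^1X''^2ds,\qquad|\Phi(u)|\le\sqrt{12C}\,e^{|\im u|},
\label{Phi}
\eeq
where the inequality uses $X'(-1)=0$. Insert $x_0=x_c+\ddot x_c$ in $f$ and
integrate by parts:
\beq
f(z)=(1-z^2)\Phi(\tau z)+e^{-iz\tau}[1-x_c(\tau)+iz\dot x_c(\tau)].
\label{fPhi}
\eeq
At $z=1$ this shows that $|1-x_c(\tau)|$ and $|\dot x_c(\tau)|$ are at most
$\epsilon$. So for real $\omega$,
\[
|f(\omega)|\le(1+|\omega|)^2(1+\sqrt{12C}).
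\]

The function $H(z)=\ln|1+\sqrt{1-z^2/b^2}|$ is nonnegative and harmonic in
$\Omega$. It equals $\ln(|\omega|/b)$ for real $|\omega|\ge b$. Thus on $E$,
\[
|f|\le Me^{2H},\qquad M=(1+b)^2(1+\sqrt{12C}).
\]
Let $h$ be the bounded harmonic function in $\Omega$ that equals $0$ on $\pm I$
and $1$ on the rest of $E$. In case (Z), $h\equiv1$. Consider
\beq
V=\ln|f|-\tau U-2H-(\ln M-\gamma\tau)h.
\eeq
It is subharmonic in $\Omega$; in case (Z) the zeros of $f$ at $\pm1$ cancel
the singularities of $\tau U$. It is bounded above, because
$|f(z)|e^{-\tau|\im z|}$ is at most the total variation of $x_0$. Its boundary
values are nonpositive on each part of $E$ (on $[-a,a]$ use $a\gamma=0$). The
extended maximum principle \cite{Ransford1995} allows the exceptional boundary
point at infinity, and gives $V\le0$.

If $a=0$, then $0\in\Omega$ and $h(0)>0$. The inequality $V(0)\le0$ reads
\beq
1+\sqrt{12C}\ge(1+b)^{-2}\,4^{-1/h(0)}\,e^{\gamma\tau}.
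\label{low}
\eeq
This holds for every $\tau$ and proves the lower bound in (ii) for $r>r_c$.
The bound on the excursion follows from $|x_c|\le t_f\max|x_0|$.

Now let $r\le r_c$, so that $\gamma=0$. Then $V\le0$ implies
\beq
|f(z)|\le Me^{2H(z)+\tau U(z)}.
\label{fU}
\eeq
Take any sequence of protocols with $\tau\to\infty$ and bounded $C$. Along a
subsequence $X'$ converges to some $w$, uniformly and weakly in $H^1(-1,1)$.
Since $\tau\epsilon\to0$, we have $w(\pm1)=0$ and $\int w=1$. By (\ref{fPhi}),
$f(u/\tau)$ tends to $\hat w(u)=\int we^{-ius}ds$ for each complex $u$.
Equations (\ref{Uloc}) and (\ref{fU}) then give
\[
|\hat w(u)|\le Ke^{\theta|\im u|}.
\]
By the Paley--Wiener theorem, $w$ vanishes outside $[-\theta,\theta]$.

At $r=r_c$ we have $\theta=0$, which contradicts $\int w=1$. So
$C_{\min}\to\infty$ there. For $r<r_c$ we have proved the statement on the
particle velocity. Moreover
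\[
1=\Big(\int_{-\theta}^\theta sw'ds\Big)^2\le\frac{2\theta^3}3\int w'^2ds,
\]
and weak lower semicontinuity gives $\liminf C\ge\theta^{-3}$. Equality in the
last display holds for the parabola $w_*=3(\theta^2-s^2)/(4\theta^3)$.

\section{Protocols that reach the bounds}
We now use the Fourier method with infinitely many zeros, placed according to
$\mu$. Let $\zeta_j$ be the least solution of $\tau\mu(\zeta_j)=j-1/2$, and
\beq
S(z)=(1-z^2)^N\prod_{j\ge1}(1-z^2/\zeta_j^2).
\eeq

\medskip\noindent\textbf{Lemma.} \emph{For large $\tau$,}
\beq
|S(z)|\le K(1+\tau|z|)^2e^{\gamma\tau+\tau|\im z|}.
\label{S1}
\eeq
\emph{In case (W) also}
\beq
\max_I|S|\le K\tau^3e^{-r\tau}.
\label{S2}
\eeq
\emph{The constants are uniform on bounded subsets of $r\ge r_c$.}

\medskip\noindent\emph{Proof.} Let $e(\omega)$ be the number of
$\zeta_j\le\omega$ minus $\tau\mu(\omega)$. Then $|e|\le\min(1/2,\tau\mu)$.
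Take $\re z\ge0$, $y=\im z>0$ and $|z|\ge2/\tau$. With
$L(\omega)=\ln|1-z^2/\omega^2|$, Eq.~(\ref{rep}) gives
\[
\ln|S(z)|-\tau U(z)=-\int_0^\infty e(\omega)L'(\omega)\,d\omega.
\]
For $\omega<1/\tau$ we have $|e|\le K\tau\omega$ and $|L'|\le8/(3\omega)$, so
this part is bounded.

The remaining part is at most half the total variation of $L$ on
$[1/\tau,\infty)$. As a function of $v=\omega^{-2}\in[0,\tau^2]$, the modulus
$|1-z^2v|$ is convex. Its end values are $1$ and at most $1+\tau^2|z|^2$. It is
at least $y/|z|$, since $|1-z\sqrt v|\ge y/|z|$ and $|1+z\sqrt v|\ge1$. So the
variation is at most $\ln(1+\tau^2|z|^2)+2\ln(|z|/y)$, and
\[
|S(z)|\le K\tau|z|^2y^{-1}e^{\tau U(z)}.
\]
All zeros of $S$ are real, so $|S(\omega+iy)|$ increases with $|y|$. Raising
$y$ to $2/\tau$ when necessary and using (\ref{Uup}) gives (\ref{S1}). For
$\omega\in I$ take $y=\tau^{-2}$. There $|g(\omega+iy)|\le Ky^{-1/2}$, so
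$U(\omega+iy)\le-r+K/\tau$. This gives (\ref{S2}). \hfill$\square$

\medskip\noindent\emph{The case $r\ge r_c$.} Build $S$ with $\tau'=\tau-1$ and
a rate $r'$ given by $r'\tau'=r\tau+4\ln\tau$ in case (W), or $r'\tau'=N$ in
case (Z). For $a=0$, $\gamma$ is a smooth function of $r$, since
$\partial R/\partial b>0$. So the new exponent obeys
$\gamma'\tau'=\gamma\tau+O(\ln\tau)$.

Let $\chi\ge0$ be a smooth even bump on $[-1,1]$ with unit integral, and set
$f=S\hat\chi$. By (\ref{S1}) and the Paley--Wiener theorem, $f$ is the
transform of a smooth real velocity supported in $[-\tau,\tau]$. This velocity
is bounded by $\tau^Ke^{\gamma\tau}$. Requirement (Z) holds by construction,
and (W) holds for large $\tau$ by (\ref{S2}). Both $|x_0|$ and $|x_c|$ are at
most $\tau^Ke^{\gamma\tau}$, which completes (ii).

\medskip\noindent\emph{The case $r<r_c$.} Near the origin $\mu$ has density
$\theta/\pi$, so $\tau\zeta_j\to k_j=(j-1/2)\pi/\theta$. Also
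$\tau\zeta_j\ge j/K$ for all $j$. Hence, locally uniformly,
\[
S(u/\tau)\to\prod_j(1-u^2/k_j^2)=\cos\theta u.
\]
We move finitely many zeros to turn this limit into a chosen velocity profile.
Let $p$ be a real polynomial and
\beq
w(s)=\cos^5\!\Big(\frac{\pi s}{2\theta}\Big)\,
p\Big(\cos\frac{\pi s}\theta\Big),\quad|s|\le\theta,
\label{prof}
\eeq
with $w=0$ elsewhere and $\int w=1$. On $[-\theta,\theta]$ this is a
combination of the functions $\cos k_js$ with $j\le J$, for some $J$. Therefore
\[
\hat w(u)=\frac{Q(u)\cos\theta u}{\prod_{j\le J}(1-u^2/k_j^2)}
\]
for an even real polynomial $Q$ with $Q(0)=1$. As $w$ vanishes to fifth order
at $\pm\theta$, we have $\hat w=O(u^{-6})$ and $\deg Q\le2J-6$. Define
\beq
f(z)=\frac{Q(\tau z)\,S(z)}{\prod_{j\le J}(1-z^2/\zeta_j^2)}.
\eeq
This entire function keeps the zero of order $N$. In case (W) it is at most
$K\tau^{-3}e^{-r\tau}\le\epsilon$ on $I$ for large $\tau$, by (\ref{S2}).
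Furthermore $f(u/\tau)\to\hat w(u)$ locally uniformly, and by (\ref{S1})
\[
|f(u/\tau)|\le K(1+|u|)^{-4}e^{|\im u|}.
\]
So $f(u/\tau)$ is the transform of a real function $w_\tau$ supported in
$[-1,1]$, and $w_\tau\to w$ in $C^2$ by dominated convergence.

The protocol is $x_0(t)=\int_{-1}^{t/\tau}w_\tau\,ds$. Solving the equation of
motion gives
\[
X''(s)=w_\tau'(s)-\int_{-1}^s\cos[\tau(s-s')]\,w_\tau''(s')\,ds'.
\]
The integral tends to zero uniformly: replace $w_\tau''$ by $w''$ and integrate
by parts. Hence $X''\to w'$ uniformly, and $C\to\frac23\int w'^2$.

Every smooth even function of unit integral with compact support in
$(-\theta,\theta)$ is a $C^1$ limit of profiles (\ref{prof}). To see this,
divide it by $\cos^5(\pi s/2\theta)$ and truncate the Fourier series. Such
functions approximate $w_*$ in $H^1$. A diagonal sequence thus has
$C\to\theta^{-3}$ and $w_\tau\to w_*\ge0$ uniformly, so its backward travel
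tends to zero. This completes the proof of Theorem 2. \hfill$\square$

\section{Multiple zeros, backtracking and noise}
\emph{Multiple zeros.} In case (Z) with $a=0$ the integral for $\gamma$ is
elementary. With $\kappa=\omega_0t_f/(4N)$, Theorem 2 gives
\beq
C_{\min}=N^{O(1)}\left[\frac{1+\sqrt{1+\kappa^2}}
{\kappa\,e^{\sqrt{1+\kappa^2}}}\right]^{4N}
\label{CZ}
\eeq
for $\kappa\le\kappa_c$. Here $\kappa_c\approx0.6627$ is the value at which the
bracket equals one, the Laplace limit of celestial mechanics. In the opposite
regime of small $r$, the equation $\gamma=0$ gives
$a^2+b^2=2\omega_0^2+2r^2+O(r^4)$, and so
\beq
\theta^{-3}=1+\frac{12N^2}{(\omega_0t_f)^2}+O(\kappa^{-4}).
\eeq

Compare the polynomial protocols of Ref.~\cite{Guery2014}. In the units
$\omega_0=d=1$ they have $f=(1-z^2)^N\hat G(\tau z)$, where
$G\propto(1-s^2)^{2N+1}$ has unit integral on $[-1,1]$. At $y=N^2$, Laplace's
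method gives
\[
e^{-\tau y}\hat G(i\tau y)\ge[1+o(1)]\,\frac{2^{2N}(2N+1)!}{(\tau y)^{2N+2}}.
\]
Equations (\ref{Phi}) and (\ref{fPhi}) at $z=iy$ then imply
$C\ge N^{-O(1)}[2/(e\kappa)]^{4N}$. This is exponentially larger than the
optimum for every $\kappa<2/e\approx0.7358$, because $(1+v)e^{-v}<2/e$ for
$v>1$. For $\kappa_c<\kappa<2/e$ their cost is exponentially large although
$C_{\min}$ stays bounded.

\medskip
\emph{Backtracking.} By Theorem 1, forward-only protocols reach at best the
rate
\beq
r_F=\frac{2\omega_0}\pi\ln\cot\frac{\pi\delta}4.
\eeq
For every window $r_F<r_c$. To prove this let
$\mathcal G(v)=\ln|v+\sqrt{v^2-1}|\ge0$ be the Green function of $[-1,1]$, and
\[
U_F(z)=\frac{2\omega_0}\pi\,
\mathcal G\!\left(\sigma^{-1}\cos\frac{\pi z}{2\omega_0}\right)-r_F.
\]
This function is subharmonic and at most $|\im z|+K$. It is nonpositive on the
real axis, zero at the origin, and equal to $-r_F$ on $\pm I$. Take $U$ at
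$r=r_c$. If $r_F\ge r_c$, then $U_F-U\le0$ on $E$, and hence in $\Omega$, with
equality at the interior point $0$. So $U_F\equiv U$. This is impossible, since
$U_F$ is periodic and $U$ is not.

For $r_F<r<r_c$ and long times, then, no forward-only trap meets the tolerance.
Yet a vanishing amount of backward travel is enough to meet it at bounded cost.

\medskip
\emph{Anharmonicities.} A common way to stay in the harmonic region is to limit
$|x_c-x_0|$ \cite{Chen2011}. For $r<r_c$ the least peak value is
\beq
\max_t|x_c-x_0|=\frac{4d\,[1+o(1)]}{(\omega_0\theta t_f)^2}.
\eeq
This is the bang-bang result of Ref.~\cite{Chen2011} with $t_f$ replaced by
$\theta t_f$. Indeed, $|x_c-x_0|=d|X''|/(\omega_0\tau)^2$, so a peak of this
order implies bounded $C$. A profile of unit integral supported in
$[-\theta,\theta]$ has $\sup|w'|\ge\theta^{-2}$. Smoothed triangular profiles
approach this value, and the construction above realizes them.

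\medskip
\emph{Noise.} Let the spring constant be $m\omega_0^2[1+\lambda\xi(t)]$, with
$\xi$ unit white noise. The heating rate is
$\lambda^2m\omega_0^4\langle(x-x_0)^2\rangle/2$, where $x$ is the particle
position. The part of the order-$\lambda^2$ heating that depends on the
trajectory, the ``dynamical sensitivity'' \cite{Lu2014,Qi2021}, is thus
\beq
\frac{m\omega_0^4}2\int_{-\tau}^\tau(x_c-x_0)^2dt=\frac{6md^2}{t_f^3}\,C.
\eeq
Theorem 2 is therefore also the trade-off between static and white-noise
robustness. Protection against static errors multiplies the best dynamical
sensitivity asymptotically by $\theta^{-3}$ below $r_c$, and by an exponential
factor above it.

\section{Final comments}
The growth of oscillations and transient energy with frequency robustness is
unavoidable beyond the critical rate $r_c$. Below that rate it can be avoided,
up to the finite factor $\theta^{-3}$. Theorem 1 and the bound (\ref{low}) hold
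at finite times and can serve as benchmarks for numerical designs. The other
statements of Theorem 2 are asymptotic, and we have not estimated how fast the
limit $\theta^{-3}$ is approached.

Several questions remain open. One is the exact forward-only optimum between
integer numbers of half periods. Another is the width of the crossover at
$r_c$. Slowly varying frequency errors and explicit anharmonic terms, also
raised in Ref.~\cite{Qi2021}, are not covered by our proofs.

\end{document}
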